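\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\NA}{\Pi_{\mathrm{NA}}}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{Group Testing under Sum Observations:\\
A Short Proof by Symmetry and Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Bayesian search for $k$ objects by questions that count how many of them lie in a chosen set. Han, Rajan, Frazier and Jedynak proved that, for entropy loss, their dyadic policy is the best non-adaptive policy, that it learns at least half as fast as any adaptive policy, and that every greedy policy learns at least as fast as it does. We give a short, self-contained proof of this theorem. Non-adaptive optimality rests on the fact that binomial entropy is largest for a fair coin. We derive this fact from one symmetry and one use of the inequality ``conditioning reduces entropy'', without differentiation or binomial coefficients. A single independence statement handles both policies, and a telescoping product gives the factor of two.
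\end{abstract}

\section{Introduction}

Suppose that $k$ objects are placed independently on the real line according to a known density. We may name $N$ sets, one after another, and for each we are told how many objects it contains. The aim is to make the expected entropy of the posterior distribution of the locations small. A policy is adaptive if it may use earlier answers in choosing a set, and non-adaptive if it fixes all its sets beforehand.

Han, Rajan, Frazier and Jedynak \cite{HRFJ} found the optimal non-adaptive policy and showed that adaptivity gains at most a factor of two. Their proof has three substantial ingredients. We give a new proof that simplifies or removes each of them.

The first ingredient is the inequality $H(\Bin(k,p))\le H(\Bin(k,\frac12))$, which \cite{HRFJ} uses without proof. It cannot be avoided, since it is the case $N=1$ of non-adaptive optimality. We prove it by counting random points in three intervals and applying the chain rule (Lemma~\ref{lem:fair}). This is the main new step.

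The second is an explicit description of the posterior by binary matrices, which expresses the law of the next answer as a mixture of Poisson binomial laws. We do not need it. A question that halves every cell formed by the earlier questions has an answer independent of the past (Lemma~\ref{lem:half}), and this gives the rate of the dyadic policy and the bound for the greedy policy together.

The third is the entropy power inequality for binomial laws of Harremo\"es and Vignat \cite{HV}, which supplies the factor of two. A two-line estimate of a collision probability takes its place (Corollary~\ref{cor:two}).

From information theory we use only the chain rule, the fact that conditioning reduces entropy, and the fact that the uniform law is the unique maximizer of entropy on a finite set \cite[Chapter 2]{CT}.

\subsection{Literature Review}

Two lines of earlier work are relevant, one on the search problem and one on binomial entropy.

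The dyadic policy and its analysis through the entropy of the answers go back to Jedynak, Frazier and Sznitman \cite{JFS}, who treated one object. The theorem for several objects is from \cite{HRFJ}, and our comparisons refer to the arXiv text of that paper. Rajan et al.\ \cite{Rajan} extended the approximation guarantee to noisy answers. We keep from \cite{HRFJ} the reduction to the entropy of the answers, the use of subadditivity, the compactness argument for greedy questions, the choice of a halving question as a competitor, and the numerical example in Section~\ref{sec:strict}.

That binomial entropy is maximal at $p=\frac12$ is due to Mateev \cite{Mateev} and to Shepp and Olkin \cite{SO}. The usual proof differentiates the entropy twice in $p$ and bounds the resulting sums to obtain concavity; see \cite{HJ16} for an account. Hillion and Johnson \cite{HJ17,HJ19} proved concavity and monotonicity for coins with unequal biases, also by estimating derivatives.

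Our proof of Lemma~\ref{lem:fair} differs from these in that it never writes down a mass function, and we have not found it in the literature. Its closest relative is the data-processing proof of the submodularity of entropy for sums of independent variables \cite{KV,Madiman}; here the summands are dependent counts, and a symmetry is needed as well. The two estimates in Corollary~\ref{cor:two}, the collision bound on entropy and the Wallis-type bound on the central binomial coefficient, are classical.

\section{Problem Formulation and Main Result}
\label{sec:formulation}

Fix $k,N\ge1$. Let $\theta_1,\dots,\theta_k$ be independent, each with density $f_0$ on $\mathbb R$, and let $p_0$ be the density of $\theta=(\theta_1,\dots,\theta_k)$. Logarithms have base $2$. We assume that the differential entropy is finite, that is, $E|\log f_0(\theta_1)|<\infty$. For a Borel set $A$, write
\[
f_0(A)=\int_A f_0(u)\,du,\qquad X(A)=\sum_{i=1}^k\ind_A(\theta_i).
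\]

A \emph{policy} chooses Borel sets $A_1,\dots,A_N$ and observes $X_n=X(A_n)$. The set $A_n$ may depend measurably on $X_{1:n-1}=(X_1,\dots,X_{n-1})$ and on a random seed $Z$ independent of $\theta$. Let $\Pi$ be the class of all policies, and $\NA$ the class of \emph{non-adaptive} ones, whose sets depend on $Z$ alone. With $p_n$ the posterior density of $\theta$ after $n$ answers and $H(p_n)=-\int p_n\log p_n$, the \emph{rate} of a policy $\pi$ is
\[
R(\pi,N)=\frac{H(p_0)-E^\pi[H(p_N)]}{N}.
\]

Let $Q$ be the quantile function of $f_0$. The \emph{dyadic policy} $\pi_D$ asks at step $n$ about
\[
\Delta_n=\{f_0>0\}\cap\bigcup_{j=1}^{2^{n-1}}
\left(Q\Big(\frac{2j-1}{2^n}\Big),\,Q\Big(\frac{2j}{2^n}\Big)\right].
\]
A policy is \emph{greedy} if each of its questions minimizes, among all Borel sets, the expected entropy of the next posterior given the current one. Finally, let $H_k=H(\Bin(k,\frac12))$.

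\begin{thm}[Han, Rajan, Frazier and Jedynak]
\label{thm:main}
Greedy policies exist, and every greedy policy $\pi_G$ satisfies
\begin{equation}
\label{eq:main}
\log(k+1)\ge\sup_{\pi\in\Pi}R(\pi,N)\ge R(\pi_G,N)\ge R(\pi_D,N)
=H_k=\sup_{\pi\in\NA}R(\pi,N)\ge\tfrac12\log(k+1).
\end{equation}
The first inequality is strict when $k>1$, and the third can be strict.
\end{thm}

The second inequality holds by definition. Section~\ref{sec:upper} proves the first, with its strictness, and the bound $H_k$ for non-adaptive policies. Section~\ref{sec:half} introduces halving questions. Section~\ref{sec:dyadic} proves both equalities and the last inequality. Section~\ref{sec:greedy} proves the claims about greedy policies.

We use three routine consequences of Bayes' rule, all proved in Appendix~\ref{app}. First, a randomized policy's rate is the average of the rates obtained by fixing its seed. Our bounds will not depend on the seed, so \emph{we take all policies to be deterministic}. Second,
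\begin{equation}
\label{eq:rate}
N\,R(\pi,N)=H(X_{1:N})=\sum_{n=0}^{N-1}H(X_{n+1}\mid X_{1:n}).
\end{equation}
Third, after a history $X_{1:n}=x$ of positive probability, the greedy questions are exactly the maximizers of
\begin{equation}
\label{eq:gain}
G_x(A)=H\big(X(A)\mid X_{1:n}=x\big).
\end{equation}

\section{Upper Bounds on the Rate}
\label{sec:upper}

In this section we bound the entropy of the answer to a single fixed question, and then deduce both upper bounds in \eqref{eq:main}.

\begin{lem}
\label{lem:fair}
For every $p\in[0,1]$, we have $H(\Bin(k,p))\le H_k$.
\end{lem}

\begin{proof}
Exchanging successes and failures, we may assume $p\le\frac12$. Drop $k$ independent uniform points in $(0,1]$, and let $U$, $V$, $D$ and $W=V+D$ count the points in the intervals shown:
\[
\underbrace{\big(0,\,p\big]}_{U}\qquad
\big(p,\,\tfrac12\big]\qquad
\overbrace{\underbrace{\big(\tfrac12,\,\tfrac12+p\big]}_{V}\qquad
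\underbrace{\big(\tfrac12+p,\,1\big]}_{D}}^{W}.
\]
Thus $U\sim\Bin(k,p)$ and $W\sim\Bin(k,\frac12)$.

The intervals of $U$ and $V$ have equal length, so $(U,D)$ has the same law as $(V,D)$. The pairs $(V,D)$ and $(W,D)$ determine each other. Hence
\[
H(U,D)=H(W,D).
\]
Given which points fall in the left half, and where, the other $W$ points are independent and uniform on the right half. So the law of $D$ given $(U,W)$ depends only on $W$, and
\[
H(D\mid U)\ge H(D\mid U,W)=H(D\mid W).
\]
Subtracting the second display from the first gives $H(U)\le H(W)$, by the chain rule.
\end{proof}

\begin{thm}
\label{thm:upper}
Every non-adaptive policy has $R(\pi,N)\le H_k$. Every policy has
\begin{equation}
\label{eq:upper}
R(\pi,N)\le\log(k+1)-\frac{\log(k+1)-H_k}{N}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:rate}, $N R(\pi,N)\le\sum_n H(X_n)$. Each $X_n$ lies in $\{0,\dots,k\}$, so $H(X_n)\le\log(k+1)$. If $A_n$ does not depend on earlier answers, then $X_n\sim\Bin(k,f_0(A_n))$, and Lemma~\ref{lem:fair} gives $H(X_n)\le H_k$. This applies to every $n$ under a non-adaptive policy, and to $n=1$ under any policy.
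\end{proof}

We have $H_k\le\log(k+1)$, strictly when $k>1$ because $\Bin(k,\frac12)$ is then not uniform. Thus \eqref{eq:upper} gives the first inequality of \eqref{eq:main} and its strictness.

\section{The Distribution of the Answer to a Halving Question}
\label{sec:half}

We now prove the independence statement that serves for both policies. Fix Borel sets $a_1,\dots,a_n$. Their \emph{cells} are the classes of points that belong to exactly the same sets $a_j$; when $n=0$ the only cell is $\mathbb R$. We say that $A$ \emph{halves} the cells if $f_0(c\cap A)=\frac12f_0(c)$ for every cell $c$.

\begin{lem}
\label{lem:half}
If $A$ halves the cells of $a_1,\dots,a_n$, then $X(A)$ has law $\Bin(k,\frac12)$ and is independent of $(X(a_1),\dots,X(a_n))$.
\end{lem}

\begin{proof}
For any Borel set $A$, cells $c_1,\dots,c_k$ and bits $w_1,\dots,w_k$, independence of the objects gives
\begin{equation}
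\label{eq:product}
P\big(\theta_i\in c_i\text{ and }\ind_A(\theta_i)=w_i\text{ for all }i\big)
=\prod_{i:\,w_i=1}f_0(c_i\cap A)\prod_{i:\,w_i=0}f_0(c_i\setminus A).
\end{equation}
If $A$ halves the cells, this equals $2^{-k}\prod_i f_0(c_i)$. So the $\ind_A(\theta_i)$ are independent fair bits, jointly independent of the cells that contain $\theta_1,\dots,\theta_k$. Those cells determine every $X(a_j)$.
\end{proof}

\section{The Dyadic Policy}
\label{sec:dyadic}

Section~\ref{sec:dyadic-rate} computes the rate of $\pi_D$ and proves the factor of two. Section~\ref{sec:limit}, which is not needed for Theorem~\ref{thm:main}, recovers the accompanying limit theorem of \cite{HRFJ}.

\subsection{Rate and approximation guarantee}
\label{sec:dyadic-rate}

\begin{thm}
\label{thm:dyadic}
Under $\pi_D$ the answers are independent with law $\Bin(k,\frac12)$. Consequently
\[
R(\pi_D,N)=H_k=\sup_{\pi\in\NA}R(\pi,N).
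\]
\end{thm}

\begin{proof}
The prior has no atoms, so $(Q(s),Q(t)]$ has mass $t-s$ for $0\le s\le t\le 1$. Up to sets of mass zero, the cells of $\Delta_1,\dots,\Delta_n$ are the intervals $(Q((j-1)2^{-n}),Q(j2^{-n})]$ for $1\le j\le2^n$, and $\Delta_{n+1}$ consists of the upper half, by mass, of each. Lemma~\ref{lem:half} gives the first claim. The equalities follow from \eqref{eq:rate} and Theorem~\ref{thm:upper}.
\end{proof}

\begin{coro}
\label{cor:two}
We have $H_k\ge\frac12\log(2k+1)$. In particular, the last inequality of \eqref{eq:main} holds, and the rate of $\pi_D$ is at least half that of any policy.
\end{coro}

\begin{proof}
Let $b(j)=2^{-k}\binom kj$. By Jensen's inequality, $H_k=-\sum_j b(j)\log b(j)\ge-\log u$, where
\[
u=\sum_{j=0}^k b(j)^2=4^{-k}\binom{2k}{k}=\prod_{j=1}^k\frac{2j-1}{2j}.
\]
Since $(2j)^2\ge(2j-1)(2j+1)$, we get $u^2\le\prod_{j=1}^k\frac{2j-1}{2j+1}=\frac1{2k+1}$.
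\end{proof}

The entropy power inequality yields the sharper intermediate estimate $H_k\ge\frac12\log(4k)$, which Theorem~\ref{thm:main} does not require.

\subsection{Convergence of the posterior entropy}
\label{sec:limit}

The next result is proved in \cite{HRFJ} for bounded $f_0$. We use the same decomposition of $H(p_N)$. Recognizing its first term as a conditional expectation makes the boundedness assumption unnecessary.

\begin{thm}
Under $\pi_D$, as $N\to\infty$, $H(p_N)/N\to-H_k$ almost surely, and $(H(p_N)+NH_k)/\sqrt N$ converges in law to a centered normal variable with variance $\operatorname{Var}\log\binom{k}{X_1}$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:dyadic} and Lemma~\ref{lem:bayes} in the appendix,
\[
H(p_N)=E[-\log p_0(\theta)\mid X_{1:N}]+\sum_{n=1}^N\log b(X_n).
\]
The first term is a martingale bounded in $L^1$ by $E|\log p_0(\theta)|$, so it has a finite limit almost surely. The second is a sum of bounded i.i.d.\ variables with mean $-H_k$ and the stated variance. The strong law and the central limit theorem finish the proof.
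\end{proof}

\section{The Greedy Policy}
\label{sec:greedy}

It remains to show that greedy policies exist, that their rate is at least $H_k$, and that it can be larger.

\subsection{Existence and rate}

\begin{thm}
\label{thm:greedy}
After any history $X_{1:n}=x$ of positive probability, $G_x$ attains its maximum, and this maximum is at least $H_k$. Hence greedy policies exist, and each has $R(\pi_G,N)\ge H_k$.
\end{thm}

\begin{proof}
Let $a_1,\dots,a_n$ be the sets asked along the history $x$. These are fixed sets, and
\[
\{X_{1:n}=x\}=\{X(a_1)=x_1,\dots,X(a_n)=x_n\}.
\]
For each of their cells $c$, put $m_c=f_0(c\cap A)$. As $A$ varies, the vector $m=(m_c)$ fills the compact box $\prod_c[0,f_0(c)]$: take $A=\bigcup_c\{u\in c:u\le t_c\}$ with $t_c\in[-\infty,\infty]$ and apply the intermediate value theorem in each cell. By \eqref{eq:product}, each probability $P(X(A)=j\mid X_{1:n}=x)$ is a polynomial in $m$. So $G_x$ is a continuous function of $m$ and attains its maximum. At the center of the box $A$ halves the cells, and Lemma~\ref{lem:half} gives $G_x(A)=H_k$.

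Choosing a maximizer, step by step, at each of the finitely many histories of positive probability defines a greedy policy. Under any greedy policy, each term of the sum in \eqref{eq:rate} is an average of such maxima, and so is at least $H_k$.
\end{proof}

\subsection{A strict improvement on the dyadic policy}
\label{sec:strict}

Let $k=2$ and $N\ge3$, with any prior $f_0$. Let $\pi_G$ be a greedy policy that asks $\Delta_n$ at step $n$ whenever $\Delta_n$ is a maximizer. Suppose that $R(\pi_G,N)=H_2=\frac32$. By \eqref{eq:rate} and Theorem~\ref{thm:greedy}, $\max G_x=H_2$ at every history of positive probability and length less than $N$. After dyadic questions the next dyadic question attains this value, so by induction $\pi_G$ asks only dyadic questions.

Now consider the history $x=(1,1)$, which has probability $\frac14$. Cut the line at the quartiles of $f_0$. Given $x$, the objects occupy either the two outer quarters or the two inner quarters, each case having probability $\frac12$. Choose $\alpha\in(0,1)$ with $2\alpha(1-\alpha)=\frac13$. Let $A$ contain a fraction $\alpha$ of the mass of each outer quarter and a fraction $1-\alpha$ of each inner one. Given $x$, the law of $X(A)$ is the equal mixture of $\Bin(2,\alpha)$ and $\Bin(2,1-\alpha)$. It is symmetric about $1$ and gives mass $\frac13$ to $1$, so it is uniform on $\{0,1,2\}$. Thus $G_x(A)=\log3>\frac32$, a contradiction.

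Hence $R(\pi_G,N)>R(\pi_D,N)$, which completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have obtained the theorem of \cite{HRFJ} from two facts about counts: no fixed question has a more uncertain answer than one of mass $\frac12$, and a question that halves every cell has that same uncertainty whatever the earlier answers were. The proof of the first fact uses that the objects are identically distributed. It would be interesting to know whether a similar conditioning argument can reach the monotonicity theorem of \cite{HJ19} for coins with unequal biases.

\appendix
\section{Entropy of the Posterior}
\label{app}

Here we prove the three standard facts stated at the end of Section~\ref{sec:formulation}.

\begin{lem}
\label{lem:bayes}
Let $\theta$ have density $p$ with $E|\log p(\theta)|<\infty$. Let $Y$ be a measurable function of $\theta$ with finitely many values and mass function $q$, and let $p^Y$ be the posterior density of $\theta$ given $Y$. Then $p^Y$ has finite entropy almost surely, and
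\[
H(p^Y)=E[-\log p(\theta)\mid Y]+\log q(Y),
\qquad
E[H(p^Y)]=H(p)-H(Y).
\]
\end{lem}

\begin{proof}
Bayes' rule gives $p^Y(\theta)=p(\theta)/q(Y)$ almost surely. Apply $-\log$, which yields integrable variables, and take expectations, first given $Y$ and then unconditionally.
\end{proof}

For a deterministic policy, the lemma with $p=p_0$ and $Y=X_{1:N}$ gives the first equality in \eqref{eq:rate}; the second is the chain rule. With $p=p_n$ and $Y=X(A)$, the lemma shows that asking $A$ after the history $x$ leaves expected entropy $H(p_n)-G_x(A)$. So the greedy questions are the maximizers of \eqref{eq:gain}.

For a randomized policy $\pi$, let $\pi^z$ be the deterministic policy obtained by fixing $Z=z$. The lemma gives $E^{\pi^z}|H(p_N)|\le E|\log p_0(\theta)|+N\log(k+1)$ for every $z$. Since $Z$ is independent of $\theta$, Fubini's theorem gives $R(\pi,N)=E[R(\pi^Z,N)]$. If $\pi$ is non-adaptive or greedy, then so is $\pi^z$ for almost every $z$. The bounds in Theorems~\ref{thm:upper} and~\ref{thm:greedy} therefore hold for randomized policies as well.

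\end{document}
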